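\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Card}{\mathrm{Card}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\res}{{\upharpoonright}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\cf}{cf}

\begin{document}

\title{A Short Proof of the Easton-like Theorem for Zermelo-Fraenkel Set
Theory Without Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

When the Axiom of Choice fails, the power set of an infinite cardinal $\kappa$
may have no well-ordering. Its size can still be measured by the ordinal
\[ \theta(\kappa)=\sup\{\nu\in\Ord \mid \mathcal P(\kappa)
   \text{ can be mapped onto } \nu\}. \]
It is provable in ZF that
\begin{itemize}
  \item $\theta(\kappa)$ is a cardinal and is at least $\kappa^{++}$;
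  \item $\theta$ is weakly increasing.
\end{itemize}
Fernengel and Koepke found that every function with these two properties can
be realized as $\theta$. This note gives a short proof of their theorem. We
write $\Card$ for the class of infinite cardinals.

\begin{theorem}[Fernengel and Koepke]
  Suppose that $M$ is a ground model of $\mathrm{ZFC}+\mathrm{GCH}$ and that
  $F:\Card\to\Card$ is a class function of $M$ satisfying
  \begin{enumerate}[i.]
    \item $F(\kappa)\geqslant\kappa^{++}$ for all $\kappa$;
    \item $F(\kappa)\leqslant F(\lambda)$ whenever $\kappa<\lambda$.
  \end{enumerate}
  Then $M$ has an extension $N\models\mathrm{ZF}$ with the same cardinals and
  cofinalities in which $\theta(\kappa)=F(\kappa)$ for every $\kappa\in\Card$.
\end{theorem}

In contrast with Easton's Theorem \cite{Easton}, singular cardinals are
included. The result was announced in \cite{FK13} and proved in \cite{FK16};
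see also \cite{Fernengel}. It was preceded by work of Gitik and Koepke
\cite{GK} on $\aleph_\omega$. From \cite{FK13,FK16} we take the idea of placing
Cohen sets along a tree, with conditions living on finitely many branches. We
also follow their route from permutations to an approximation property
(Lemmas~\ref{move}--\ref{approx}). Our surjections are added by finite
conditions. Karagila and Schlicht \cite{KS}, building on ideas of Monro, did
this for the Dedekind-finite set of reals in Cohen's first model, and showed
that no sets of ordinals are added.

The simplification comes from separating the tree from $F$. In
\cite{FK13,FK16} the tree order is generic and a limit level $\kappa$ has
$F(\kappa)$ vertices, and \cite{FK16} uses a second forcing for the successor
cardinals. Here the tree is fixed in $M$ and its level $\kappa$ has just
$\kappa$ nodes. The function $F$ only determines how many colours may be used
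in generic colourings of these nodes. One forcing then serves for all
cardinals, one permutation argument suffices, and the upper bound
$\theta(\kappa)\leqslant F(\kappa)$ is obtained by counting conditions. Global
Choice, which is assumed in \cite{FK13}, is not needed.

Beyond the basics of forcing and symmetric names we quote only Easton's lemma
\cite[Lemma 15.19]{Jech}: \emph{let $\alpha$ be regular, let $Q'$ have the
$\alpha^+$-chain condition, and let $Q''$ be ${\leqslant}\alpha$-closed, i.e.,
descending sequences of length at most $\alpha$ have lower bounds. If
$H'\times H''$ is $M$-generic for the set forcing $Q'\times Q''$, then every
function $\alpha\to M$ in $M[H'\times H'']$ belongs to $M[H']$.} As usual, $M$
is taken to be countable and transitive, and a generic filter meets all dense
classes definable in $(M,\in,F)$.

\medskip

Work in $M$. Let
\begin{align*}
  T&=\{t:\alpha\to\omega \mid 0<\alpha\in\Ord,\ t(\xi)=0
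       \text{ for all but finitely many }\xi\},\\
  I&=\{(\kappa,\delta,n) \mid \kappa\in\Card,\ 0<\delta<F(\kappa),\ n<\omega\}.
\end{align*}
The elements of $T$ are \emph{nodes}, and those of $I$ are \emph{indices}. The
\emph{level} of a node is its domain, and the level of $(\kappa,\delta,n)$ is
$\kappa$. We write $T_\alpha$, $T_{<\alpha}$, etc.\ for the nodes of the
indicated levels. Note that $|T_\kappa|=|T_{\leqslant\kappa}|=\kappa$ for
$\kappa\in\Card$.

Let $A$ be the disjoint union of $T$ and $I$, and let $A_\lambda$ be the set of
its points of level at most $\lambda$. Order the nodes by inclusion, and let an
index be comparable only with itself. The downward closure of $B\subseteq A$ is
denoted by $\bar B$. Two nodes of the same successor level, or two indices, are
\emph{siblings} if they differ exactly in their last entry. The entry $n$ of an
index is there only to give it infinitely many siblings.

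The \emph{coordinates} over $B\subseteq A$ are the elements of
\[ [B]=(\bar B\cap T)\cup\{(t,i) \mid t\in\bar B\cap T \text{ and }
   i\in B\cap I \text{ have the same level}\}. \]
The letters $s,u$ always denote finite subsets of $A$. Since $\bar s$ has
finitely many points on each level, $[s]$ contains only finitely many pairs
$(t,i)$. Since the components of a pair have the same level,
$[A_\lambda\cup s]=[A_\lambda]\cup[s]$.

The conditions of the class forcing $P$ are the functions $p$ such that
\begin{itemize}
  \item $\dom p\subseteq[s]$ for some finite $s\subseteq A$;
  \item $p(t)<2$ for nodes $t\in\dom p$;
  \item $p(t,i)<\delta$ for pairs $(t,i)\in\dom p$ with $i=(\kappa,\delta,n)$;
  \item $|\dom p\cap T_{<\alpha}|<\alpha$ for every regular $\alpha\in\Card$.
\end{itemize}
They are ordered by reverse inclusion. Restrictions of conditions are
conditions, and so is the union of two conditions that agree on their common
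domain. Hence, for every set $C$ of coordinates,
$P\res C=\{p\in P\mid\dom p\subseteq C\}$ is a factor of $P$, with the
remaining coordinates forming the other factor. Put
$P_\lambda=P\res[A_\lambda]$ for $\lambda\in\Card$.

Fix an $M$-generic filter $G$ on $P$. Then $G\res C=G\cap(P\res C)$ is
$M$-generic for $P\res C$, and $g=\bigcup G$ is defined on all coordinates. For
$\kappa\in\Card$, $t\in T_\kappa$ and $i=(\kappa,\delta,n)\in I$ put
\[ c_t=\{\xi<\kappa\mid g(t\res(\xi+1))=1\},\qquad
   S_i=\{(c_t,g(t,i))\mid t\in T_\kappa\}. \]
Thus $c_t$ is the Cohen set read along $t$, and $S_i$ colours these sets with
$\delta$ colours.

To define $N$ we need a group. The \emph{swap} of two siblings $v,w$ is the
permutation of $A$ that exchanges $v$ with $w$ and, if they are nodes, each
extension $v^\frown z$ with $w^\frown z$. It moves nothing else. Let $\Gamma$
be the group of finite products of swaps; its elements are coded by sets. Every
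$\pi\in\Gamma$ preserves the order, the levels, and the first two entries of
indices. It acts on pairs by $\pi(t,i)=(\pi t,\pi i)$, on conditions by
$(\pi p)(\pi z)=p(z)$, and on names as usual. Each $P_\lambda$ is
$\Gamma$-invariant. The pointwise stabilizer $\fix(s)$ of $s$ also fixes every
element of $\bar s$ and of $[s]$.

A finite set $s$ \emph{supports} a name $\dot x$ if $\pi\dot x=\dot x$ for all
$\pi\in\fix(s)$. In that case $\pi(s)$ supports $\pi\dot x$ for every
$\pi\in\Gamma$. So the class $\HS$ of names that hereditarily have a finite
support is $\Gamma$-invariant. Our model is
\[ N=\{\dot x^G\mid\dot x\in\HS\}. \]
It is transitive, includes $M$, and has the same ordinals. The names
\begin{align*}
  \dot c_t&=\{(\check\xi,\{t\res(\xi+1)\mapsto1\})\mid\xi<\kappa\},\\
  \dot S_i&=\{(\langle\dot c_t,\check\beta\rangle,\{(t,i)\mapsto\beta\})
             \mid t\in T_\kappa,\ \beta<\delta\},
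\end{align*}
where $\langle\cdot,\cdot\rangle$ is the canonical name for an ordered pair,
satisfy $\pi\dot c_t=\dot c_{\pi t}$ and $\pi\dot S_i=\dot S_{\pi i}$. They are
therefore supported by $\{t\}$ and $\{i\}$, and $c_t,S_i\in N$.

Every name is a $P_\lambda$-name for some $\lambda$, and $P_\lambda$ is a
set-sized factor of $P$. So forcing for atomic formulas can be computed in any
sufficiently large $P_\lambda$. The usual recursion on formulas, with
quantifiers ranging over $\HS$, then defines in $M$ the forcing relation
$\Vdash$ for $N$. A statement holds in $N$ iff some $p\in G$ forces it, and
$p\Vdash\varphi(\dot x)$ iff $\pi p\Vdash\varphi(\pi\dot x)$ for
$\pi\in\Gamma$. These facts do not require ZF in $N$ or in $M[G]$; see
\cite{HPS} for the general setting.

\begin{lemma}\label{move}
  For finite $s\subseteq u\subseteq A$ there is $\pi\in\fix(s)$ with
  $\pi(\bar u)\cap\bar u\subseteq\bar s$.
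\end{lemma}

\begin{proof}
  There are finitely many minimal points $v_1,\dots,v_k$ of
  $\bar u\setminus\bar s$, since at most one lies below each element of $u$.
  None is a node of limit level. Otherwise all its proper initial segments
  would lie in $\bar s$, cofinally many of them would lie below the same
  element of $s$, and then so would the node itself.

  Thus each $v_j$ has infinitely many siblings, of which finitely many are in
  $\bar u$. Choose pairwise distinct $w_j\notin\bar u$ such that $w_j$ is a
  sibling of $v_j$. The $v_j$ and $w_j$ are distinct minimal points of
  $A\setminus\bar s$, so the cones above them are disjoint from each other and
  from $\bar s$. Let $\pi$ be the product of the swaps of $v_j$ and $w_j$. It
  fixes $\bar s$ pointwise, and it sends each point of $\bar u\setminus\bar s$
  into the cone above some $w_j$, which misses $\bar u$.
\end{proof}

This is the only homogeneity that we need. It is used through the next lemma.

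\begin{lemma}\label{restrict}
  Let $\dot x_1,\dots,\dot x_m\in\HS$ have supports included in a set
  $B\subseteq A$. If $p\Vdash\varphi(\dot x_1,\dots,\dot x_m)$, then
  $p\res[B]\Vdash\varphi(\dot x_1,\dots,\dot x_m)$.
\end{lemma}

\begin{proof}
  We may assume that $B=s$ is finite. Suppose that some
  $q\leqslant p\res[s]$ forces $\neg\varphi$. Take $u\supseteq s$ with
  $\dom p\cup\dom q\subseteq[u]$, and take $\pi$ from Lemma~\ref{move}. Then
  $\pi p\Vdash\varphi$. A coordinate $z\in\dom(\pi p)\cap\dom q$ is built from
  points of $\pi(\bar u)\cap\bar u$, so it belongs to $[s]$ and is fixed by
  $\pi$. Hence $(\pi p)(z)=p(z)=q(z)$. So $\pi p$ and $q$ are compatible, which
  is impossible.
\end{proof}

We can now approximate $N$ by the ZFC models $M_s=M[G\res[s]]$.

\begin{lemma}\label{approx}
  If $X\in N$ is a subset of a set in $M$, then $X\in M_s$ for some $s$. Each
  $M_s$ has the same cardinals and cofinalities as $M$, and hence so does $N$.
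\end{lemma}

\begin{proof}
  Let $X=\dot X^G\subseteq Z\in M$, where $\dot X\in\HS$ is supported by $s$.
  By Lemma~\ref{restrict},
  \[ X=\{z\in Z\mid\exists p\in G\res[s]\ \ p\Vdash\check z\in\dot X\}\in M_s. \]

  Now fix any $s$, and for $\alpha\in\Card$ put
  \[ Q_\alpha=P\res(\bar s\cap T_{<\alpha}),\qquad
     Q^\alpha=P\res(\bar s\cap T_{\geqslant\alpha}),\qquad
     H_\alpha=G\cap Q_\alpha. \]
  The restriction of $g$ to the finitely many pairs in $[s]$ belongs to $M$. So
  $M_s$ is a generic extension of $M$ by $Q_\alpha\times Q^\alpha$. Let $\alpha$
  be regular. Then $|Q_\alpha|\leqslant\alpha^{<\alpha}=\alpha$ by GCH. Also
  $Q^\alpha$ is ${\leqslant}\alpha$-closed: the union of a chain of at most
  $\alpha$ conditions has its domain in $\bar s\cap T_{\geqslant\alpha}$ and
  obeys the size bound at every regular cardinal above $\alpha$. By Easton's
  lemma,
  \begin{equation}
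    \text{for regular $\alpha$, every function $\alpha\to M$ in $M_s$ lies in
    $M[H_\alpha]$.}\tag{$*$}
  \end{equation}
  If a regular cardinal $\gamma$ of $M$ had cofinality $\alpha<\gamma$ in
  $M_s$, then $\alpha$ would be regular in $M$, and by $(*)$ the forcing
  $Q_\alpha$, of size less than $\gamma$, would singularize $\gamma$. So $M_s$
  preserves cofinalities, and therefore cardinals. Finally, every function
  between ordinals in $N$ lies in some $M_s$.
\end{proof}

The same factorization shows that few names suffice for the subsets of
$\kappa$.

\begin{lemma}\label{names}
  For each $\kappa\in\Card$ there is in $M$ a set $\mathcal X\subseteq\HS$ of
  size at most $\kappa^+$ such that every name in $\mathcal X$ has a support
  included in $T_{\leqslant\kappa}$, and every subset of $\kappa$ in $N$ is the
  value of a name in $\mathcal X$.
\end{lemma}

\begin{proof}
  Let $x\subseteq\kappa$ be in $N$. Take $s$ with $x\in M_s$, and keep the
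  notation of the last proof. Let $\eta=\cf\kappa$, and fix in $M$ regular
  cardinals $\alpha_j\leqslant\kappa$ for $j<\eta$, not necessarily distinct,
  with supremum $\kappa$. Let $\mathcal Y$ be the set of names that are subsets
  of $\{\check\xi\mid\xi<\alpha\}\times Q_\alpha$ for some regular
  $\alpha\leqslant\kappa$. By GCH, $|\mathcal Y|\leqslant\kappa^+$.

  By $(*)$ we can choose in $M_s$ a sequence $(\dot y_j\mid j<\eta)$ from
  $\mathcal Y$ with $\dot y_j^G=x\cap\alpha_j$. By $(*)$ again, this sequence
  has a $Q_\eta$-name. Let $w(j,q)\in\mathcal Y$ be the $j$-th term of that name
  as decided by $q\in Q_\eta$, if $q$ decides it to be an element of
  $\mathcal Y$. Then $w\in M$ is a partial function from $\eta\times Q_\eta$ to
  $\mathcal Y$, and $x$ is the value of
  \[ \dot x_w=\{(\check\xi,q\cup r)\mid \exists j\ (\check\xi,r)\in w(j,q)
     \text{ and $q,r$ are compatible}\}. \]
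  There are at most $(\kappa^+)^\eta=\kappa^+$ such partial functions $w$. The
  set of all the names $\dot x_w$ depends only on $\bar s\cap T_{<\kappa}$,
  hence only on the finite set
  $e=\{t\res\kappa\mid t\in s\cap T\}\subseteq T_{\leqslant\kappa}$, and $e$
  supports each of them. Let $\mathcal X$ collect these names for all of the
  $\kappa$ many finite sets $e\subseteq T_{\leqslant\kappa}$.
\end{proof}

Since $P$ is a proper class, the axioms have to be checked in $N$.

\begin{lemma}\label{zf}
  $N$ satisfies $\mathrm{ZF}$.
\end{lemma}

\begin{proof}
  For $\rho\in\Card$ let
  \[ \dot N_\rho=\{(\dot y,\emptyset)\mid\dot y\in\HS
     \text{ is a $P_\rho$-name of name rank less than }\rho\}. \]
  This name is fixed by all of $\Gamma$. Its value $N_\rho$ is a transitive
  element of $N$, and $N$ is the increasing union of the $N_\rho$. So Pairing
  and Union will follow from Separation. Extensionality, Foundation and
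  Infinity are clear.

  Let $X=\dot X^G$ and $a=\dot a^G$ with $\dot X,\dot a\in\HS$. Choose
  $\lambda\in\Card$ so large that $\dot X\in\dom\dot N_\lambda$ and that
  $\dot a$ and all $\dot x\in\dom\dot X$, as well as $\dot X$, have supports
  included in $A_\lambda$. By Lemma~\ref{restrict}, any true statement about
  these names and the $\dot N_\rho$ is forced by a condition in
  $G\cap P_\lambda$.

  \emph{Separation.} The set $\{x\in X\mid N\models\varphi(x,a)\}$ is therefore
  the value of
  \[ \{(\dot x,p)\in\dom\dot X\times P_\lambda\mid
     p\Vdash\dot x\in\dot X\wedge\varphi(\dot x,\dot a)\}. \]
  This name is supported by any common support of $\dot X$ and $\dot a$.

  \emph{Collection.} To each $(\dot x,p)\in\dom\dot X\times P_\lambda$ assign
  the least $\rho$, if there is one, such that
  $p\Vdash\exists y\in\dot N_\rho\ \varphi(\dot x,y,\dot a)$. By Replacement in
  $M$, these cardinals are bounded by some $\rho^*\in\Card$. If $x\in X$ and
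  $N\models\exists y\,\varphi(x,y,a)$, then a witness lies in some $N_\rho$, and
  this is forced by a condition in $G\cap P_\lambda$. So a witness lies in
  $N_{\rho^*}$.

  \emph{Power Set.} Take a regular $\mu>\lambda$ with
  $|\dom\dot X|,|P_\lambda|\leqslant\mu$. By Separation it suffices to show that
  each $Y\subseteq X$ in $N$ belongs to $N_\mu$. Let $Y=\dot Y^G$ with
  $\dot Y\in\HS$, and let $s$ support both $\dot X$ and $\dot Y$. Partition
  $[A_\lambda\cup s]$ into
  \[ C_0=[A_\lambda]\cup(\bar s\cap T_{<\mu}),\qquad
     C_1=\bar s\cap T_{\geqslant\mu}, \]
  and a finite set $C_2$ of pairs from $[s]$. As in the proof of
  Lemma~\ref{approx}, $L=P\res C_0$ has size at most $\mu$ and $U=P\res C_1$ is
  ${\leqslant}\mu$-closed. Put $b=g\res C_2\in G$.

  For $(\dot x,r)\in\dom\dot X\times L$, consider those $q\in U$ for which
  either $r\cup q\cup b\Vdash\dot x\in\dot Y$, or else no $q'\leqslant q$ in $U$
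  satisfies $r\cup q'\cup b\Vdash\dot x\in\dot Y$. They form a dense open subset
  of $U$. By closure, a single $q\in G\cap U$ lies in all of these at most $\mu$
  sets. Let
  \[ \dot Z=\{(\dot x,r)\in\dom\dot X\times L\mid
     r\cup q\cup b\Vdash\dot x\in\dot Y\}. \]
  Each $\pi\in\fix(s)$ permutes $\dom\dot X$ and $L$ and fixes $q$, $b$ and
  $\dot Y$, so $\dot Z\in\HS$. As $L\subseteq P_\mu$, we get
  $\dot Z\in\dom\dot N_\mu$. Clearly $\dot Z^G\subseteq Y$. Conversely, each
  element of $Y$ is $\dot x^G$ for some $\dot x\in\dom\dot X$. By
  Lemma~\ref{restrict} there are $r\in G\cap L$ and $q'\in G\cap U$ with
  $r\cup q'\cup b\Vdash\dot x\in\dot Y$, and we may take $q'\leqslant q$. The
  choice of $q$ gives $(\dot x,r)\in\dot Z$. Hence $Y=\dot Z^G\in N_\mu$.
\end{proof}

It remains to compute $\theta$.

\begin{proof}[Proof of Theorem 1]
  By Lemmas~\ref{approx} and~\ref{zf}, $N$ is a model of ZF with the cardinals
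  and cofinalities of $M$. Fix $\kappa\in\Card$.

  For the lower bound, we first check that distinct $t,t'\in T_\kappa$ give
  distinct sets $c_t,c_{t'}$. Take $\xi_0$ with $t(\xi_0)\neq t'(\xi_0)$ and a
  regular $\alpha$ with $\xi_0<\alpha\leqslant\kappa$. A condition mentions
  fewer than $\alpha$ nodes in $T_{<\alpha}$. So for some
  $\xi\in[\xi_0,\alpha)$ it mentions neither of the distinct nodes
  $t\res(\xi+1)$ and $t'\res(\xi+1)$, and it can be extended to give them
  different values. By genericity, $c_t\neq c_{t'}$.

  Now let $0<\delta<F(\kappa)$ and $i=(\kappa,\delta,0)$. We have just seen that
  $S_i\in N$ is a function on a subset of $\mathcal P(\kappa)^N$. Its range is
  all of $\delta$ by genericity, since $T_\kappa$ is infinite and a condition
  mentions only finitely many pairs. Extending $S_i$ by the value $0$, we map
  $\mathcal P(\kappa)^N$ onto $\delta$. Thus
  $\theta^N(\kappa)\geqslant F(\kappa)$.

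  For the upper bound, it suffices to show that no $f\in N$ maps
  $\mathcal P(\kappa)^N$ onto $F(\kappa)$. Suppose that $f=\dot f^G$ does, where
  $\dot f\in\HS$ is supported by $s$. Let $\mu$ be the largest of $\kappa^+$ and
  the finitely many cardinals $|\delta|$ with $(\lambda,\delta,n)\in s$ and
  $\lambda\leqslant\kappa$. By assumptions i and ii, $\mu<F(\kappa)$. Put
  \[ R=P\res\bigl([T_{\leqslant\kappa}\cup s]\setminus[s]\bigr). \]
  A condition in $R$ consists of a partial function from $T_{\leqslant\kappa}$
  to $2$ and of finitely many values at pairs $(t,i)$ with
  $t\in T_{\leqslant\kappa}$ and $i\in s$ of level at most $\kappa$. Hence
  $|R|\leqslant2^\kappa\cdot\mu=\mu$ in $M$.

  Take $\mathcal X$ from Lemma~\ref{names}. In $M_s$ define a partial function
  $h$ from $R\times\mathcal X$ to $F(\kappa)$ by
  \[ h(r,\dot x)=\beta\quad\text{iff}\quad\exists q\in G\res[s]\ \
     q\cup r\Vdash\text{``$\dot f$ is a function and
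     $\dot f(\dot x)=\check\beta$''}. \]
  The value is unique, because any two such $q$ are compatible with each other
  and have domains disjoint from $\dom r$. Every $\beta<F(\kappa)$ equals
  $f(\dot x^G)$ for some $\dot x\in\mathcal X$. By Lemma~\ref{restrict} this is
  forced by a condition in $G\res[T_{\leqslant\kappa}\cup s]$, and such a
  condition has the form $q\cup r$ with $q\in G\res[s]$ and $r\in R$. So $h$ is
  onto $F(\kappa)$. But $|R\times\mathcal X|\leqslant\mu<F(\kappa)$, and
  $F(\kappa)$ is a cardinal in $M_s$ by Lemma~\ref{approx}. This contradiction
  shows that $\theta^N(\kappa)=F(\kappa)$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Easton} W.~B.~Easton, \emph{Powers of regular cardinals}, Annals of
Mathematical Logic 1 (1970), 139--178.

\bibitem{Fernengel} A.~Fernengel, \emph{An Easton-like Theorem for all
Cardinals in ZF}, PhD thesis, University of Bonn, 2020.

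\bibitem{FK13} A.~Fernengel and P.~Koepke, \emph{An Easton-like Theorem for
Zermelo-Fraenkel Set Theory Without Choice (Preliminary Report)},
arXiv:1308.1696, 2013.

\bibitem{FK16} A.~Fernengel and P.~Koepke, \emph{An Easton-like theorem for
Zermelo-Fraenkel Set Theory without Choice}, arXiv:1607.00205, 2016.

\bibitem{GK} M.~Gitik and P.~Koepke, \emph{Violating the singular cardinals
hypothesis without large cardinals}, Israel Journal of Mathematics 191 (2012);
arXiv:1107.1667.

\bibitem{HPS} P.~Holy, E.~Palmer and J.~Schilhan, \emph{A general theory of
class symmetric systems}, arXiv:2603.29521, 2026.

\bibitem{Jech} T.~Jech, \emph{Set Theory}, third millennium edition, Springer,
2003.

\bibitem{KS} A.~Karagila and P.~Schlicht, \emph{How to have more things by
forgetting how to count them}, arXiv:1910.14480, 2019.

\end{thebibliography}

\end{document}
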